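\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{frac}
\DeclareMathOperator{\res}{res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Samuel's Criterion for Root Extensions without a Grading}
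\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a prime element of a normal affine domain $A$ over an algebraically closed field $k$ of characteristic zero. We prove that $A[Z]/(Z^n-F)$ is a UFD for all $n$ prime to some fixed integer if and only if $A$ is a UFD and each $F-\lambda$, $\lambda\in k$, is a prime or a unit. The main step is to show that an abelian variety over $k(t)$ acquires no new points over $k(t^{1/n})$ when all prime factors of $n$ are large.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a prime element of a Krull domain $A$, and for $n\ge 1$ put
\[
B_n=A[Z]/(Z^n-F)=A[z].
\]
We compare the divisor class groups of $A$ and $B_n$ in two situations.
\begin{itemize}
\item[(i)] $A$ is $\Z$-graded, $F$ is homogeneous, and $\gcd(n,\deg F)=1$.
\item[(ii)] $A$ is affine over a field $k$ of characteristic zero, and no grading is given.
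\end{itemize}

Situation (i) goes back to Samuel (\cite{Sa}, Theorem 8.1), who treated polynomial rings; see \cite{SS} for reducible $F$. Daigle, Freudenburg and Nagamine proved that in (i), $A$ is a UFD if and only if $B_n$ is one, and that $\Cl(A)\cong\Cl(B_n)$ if one of these groups is finitely generated (\cite{DFN}, Theorem 3.8). A variation of their argument shows that the natural map $\Cl(A)\to\Cl(B_n)$ is always an isomorphism ({\it Theorem \ref{graded}}).

Our main result concerns situation (ii). Suppose that $F-\lambda$ is a prime or a unit over $\bar k$ for each $\lambda\in\bar k$. Then there is an integer $N$, which takes over the role of $\deg F$, such that $\Cl(A)\to\Cl(B_n)$ is an isomorphism whenever $\gcd(n,N)=1$ ({\it Theorem \ref{main}}). For $k=\bar k$ the resulting criterion for factoriality is necessary as well as sufficient ({\it Theorem \ref{iff}}). We do not compute $N$.

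Without a grading, $\Cl(B_n)$ involves the Mordell--Weil group $J(k(t^{1/n}))$, where $J$ is the Picard variety of the generic fiber of $F$. Ranks in such towers have been bounded for particular families by Shioda \cite{Sh}, Fastenberg \cite{Fa}, Berger \cite{Be}, and Ulmer and Zarhin \cite{UZ}. Silverman \cite{Si} and Ellenberg \cite{El} obtained bounds under arithmetic hypotheses. We prove, for every abelian variety $J$ over $k(t)$, that $J(k(t^{1/pm}))=J(k(t^{1/m}))$ for all large primes $p$ and all $m$ ({\it Theorem \ref{MW}}). We know of no earlier result of this kind for arbitrary $J$. It does not bound the rank in the towers belonging to the finitely many remaining primes.

{\it Section \ref{criteria}} deduces the criteria from {\it Theorem \ref{MW}}, which is proved in {\it Section \ref{towers}} by working $p$-adically at the very prime whose root is extracted. Near each singular fiber, the class of a point is controlled by an Artin--Schreier curve, and this makes its eigencomponents Galois conjugate. Each eigencomponent satisfies a residue relation, and together these relations force all of them to vanish. The idea of comparing crystalline rationality with the Hodge filtration is familiar from \cite{BO,MP}. The local computations are modeled on those of Dwork \cite{Dw} and Coleman \cite{Co}. {\it Section \ref{application}} treats hypersurfaces, and {\it Section \ref{counter}} shows that the characteristic must be zero.

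\section{Preliminaries}

We write $K_n=k(t^{1/n})$ and $K=K_1$. The $p$-adic absolute value satisfies $|p|=1/p$, and a bar over a $p$-adic integer denotes its residue class.

\subsection{Divisor Class Groups}
A flat extension of Krull domains induces a map of class groups. This map is bijective for Laurent polynomial extensions and for localizations at sets generated by primes and units (\cite{Fo}, \S\S 6--8). The class group of a $\Z$-graded Krull domain is generated by homogeneous prime ideals \cite{An}.

The ring $B_n$ is a domain by Eisenstein's criterion, and $z$ is prime because $B_n/zB_n=A/FA$. In situation (i), $B_n$ is a Krull domain by \cite{DFN}, Theorem 3.8. In situation (ii), $B_n[1/z]$ is \'etale over $A[1/F]$ and $(B_n)_{(z)}$ is a DVR, so $B_n$ is normal.

\subsection{The Logarithmic Derivative}\label{logder}
Let $J$ be an abelian scheme over a smooth affine complex curve $U$, and let $J^\natural$ be its universal vector extension. Then $\Lie J^\natural$ is dual to $H^1_{\rm dR}(J/U)$ and carries the Gauss--Manin connection $\nabla$. There is an algebraic $1$-form $\vartheta$ on $J^\natural$, with values in $\Lie J^\natural$, such that
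\[
(\exp \ell)^*\vartheta=\nabla\ell
\]
for every local analytic section $\ell$ of $\Lie J^\natural$ (\cite{BP}, Appendix). Hence $\vartheta$ is closed and additive, and $f^*\vartheta=\nabla f$ for points $f$ of the vector subgroup. A point $P$ of $J$ with values in an affine scheme lifts to a point $\tilde P$ of $J^\natural$. Modulo exact forms, $\tilde P^*\vartheta$ depends only on $P$ and is additive in $P$.

The next lemma is Chai's sharpening of Manin's theorem of the kernel \cite{Ch,Ber}.

\begin{lemma}\label{kernel}
Let $J$ be simple and nonconstant, $\cE$ a nonzero quotient connection of $\Lie J^\natural$, and $P\in J(U)$. If the image of $\tilde P^*\vartheta$ in $\cE\otimes\Omega^1_U$ is exact, then $P$ is torsion.
\end{lemma}

\begin{proof}
The local system $V$ of first rational homology is semisimple and has no invariants (\cite{De2}, \S 4). The point $P$ defines an admissible variation of mixed Hodge structure $0\to V\to\tilde V\to\Q\to0$. By the theorem of the fixed part \cite{SZ}, restriction of maps of local systems ${\rm Hom}(\tilde V,V)\to{\rm End}(V)$ is a morphism of mixed Hodge structures. It is injective, and its image $I$ is a left ideal. The hypothesis says that $V_\C\to\cE^\nabla$ extends to $\tilde V_\C$, so $I\ne0$. The common kernel of $I$ is then a proper subvariation of $V$, hence zero. Since $I$ is generated by an idempotent, $1\in I$. So $\tilde V$ splits as a variation, and $P$ is torsion.
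\end{proof}

\subsection{Weak Completions}\label{weak}
Let $(\cO,\mathfrak m)$ be a complete DVR of mixed characteristic, and $\cA$ the weak completion of a smooth $\cO$-algebra. Then $\cA$ is noetherian. It contains every sum $\sum c_jf_j(g_1,\dots,g_l)$ in which $g_i\in\cA$, the $f_j$ are polynomials over $\cO$ of degree $O(j)$, and $c_j\in\cO$ tends to zero geometrically.

\begin{theorem}[\cite{vdP}, Theorem 2.4.4]\label{lift}
Let $\Lambda$ be a smooth $\cO$-algebra. Every $\cO$-homomorphism $\Lambda\to\cA/\mathfrak m\cA$ lifts to $\cA$. The pullbacks of a closed $1$-form under two lifts differ by an element of $d(\cA[1/p])$.
\end{theorem}

If $\pi^{p-1}=-p$, then Dwork's series $E(w)=\exp(\pi(w-w^p))$ is a unit in the weak completion of $\Z_p[\pi][w]$ (\cite{Dw}, \S 4).

\subsection{Exponential Polynomials}

\begin{lemma}\label{vandermonde}
Let $\gamma_1,\dots,\gamma_r\in\Fp^{\,*}$ be distinct, let $Q_1,\dots,Q_r\in\Fp[Z]$ have degree at most $\delta<p$, let $\ell\in\Fp[Z]$ have degree one, and let $p\nmid e$. Suppose that for $r^e(\delta+1)$ consecutive integers $j$, the polynomial $\sum_i\gamma_i^jQ_i$ vanishes at some $e$-th root of $\ell(j)$. Then every $Q_i$ is zero.
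\end{lemma}

\begin{proof}
Expanding the product gives
\[
\prod_{\epsilon^e=1}\ \sum_i\gamma_i^jQ_i(\epsilon Z)=\sum_\gamma\gamma^jR_\gamma(Z^e),
\]
with at most $r^e$ distinct $\gamma\neq0$ and with $R_\gamma$ independent of $j$, of degree at most $\delta$. If $S$ is the shift, then $\prod_\gamma(S-\gamma)^{\delta+1}$ kills the sequence $\sum_\gamma\gamma^jR_\gamma(\ell(j))$. By hypothesis this sequence therefore vanishes identically. Its summands lie in distinct generalized eigenspaces of $S$, so each $R_\gamma$ has $p$ roots and is zero. Thus $\sum_i\gamma_i^jQ_i=0$ for all $j$, and Vandermonde's determinant finishes the proof.
\end{proof}

\section{Criteria for a Root Extension to be a UFD}\label{criteria}

\subsection{First Criterion}

\begin{theorem}\label{graded}
Let $A$ be a $\Z$-graded Krull domain and $F$ a homogeneous prime of degree $\omega$. If $\gcd(n,\omega)=1$, then the natural map $\Cl(A)\to\Cl(B_n)$ is an isomorphism.
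\end{theorem}

\begin{proof}
We apply the twist of \cite{DFN}, Lemma 3.12, with an extra variable. Consider the automorphism of $A[Z^{\pm1},T^{\pm1}]$ which fixes $Z,T$ and multiplies each homogeneous $a\in A$ by $T^{-\deg a}$. It carries the ideal $(Z^n-F)$ to $(Z^nT^\omega-F)$. There is a monomial $T'$ such that $Z^nT^\omega,T'$ is a basis of the group of monomials. Hence
\[
B_n[1/z][T^{\pm1}]\cong A[1/F][T'^{\pm1}],
\]
and this isomorphism matches the two extensions of any homogeneous ideal of $A$. The induced isomorphism $\Cl(B_n)\to\Cl(A)$ is therefore inverse to the natural map.
\end{proof}

\subsection{Second Criterion}
Let $k$ be a field of characteristic zero and $A$ a normal affine $k$-domain. We say that $F\in A$ satisfies {\bf condition $\mathcal F$} if $\bar A=A\otimes_k\bar k$ is a domain, $F$ is prime in $\bar A$, and $F-\lambda$ is a prime or a unit of $\bar A$ for every $\lambda\in\bar k^*$.

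\begin{theorem}\label{main}
If $F$ satisfies condition $\mathcal F$, then there is $N\ge1$ such that the following hold whenever $\gcd(n,N)=1$.
\begin{itemize}
\item[{\bf (a)}] The natural map $\Cl(B_m)\to\Cl(B_{mn})$ is an isomorphism for every $m\ge1$.
\item[{\bf (b)}] $B_n$ is a UFD if and only if $A$ is a UFD.
\end{itemize}
\end{theorem}

The proof rests on the following result, established in {\it Section \ref{towers}}.

\begin{theorem}\label{MW}
Let $k$ be a field of characteristic zero and $J$ an abelian variety over $k(t)$. For all but finitely many primes $p$, we have $J(K_{pm})=J(K_m)$ for every $m\ge1$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Put $t=F$, so that $B_m=A\otimes_{k[t]}k[t^{1/m}]$. By $\mathcal F$, every irreducible element of $k[t^{1/m}]$ is a prime or a unit of $B_m$. Almost all closed fibers of $F$ are geometrically integral, hence so is the generic fiber. Let $X$ be the smooth locus of the generic fiber, and $Y$ a smooth projective compactification of $X$ over $K$. Let $\Delta$ be the group of divisors of $Y_{\bar K}$ supported outside $X_{\bar K}$, and put $\Gamma_m=\Gal(\bar K/K_m)$. Then
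\[
\Cl(B_m)=\Pic(X_{K_m})={\rm coker}\big(\Delta^{\Gamma_m}\to\Pic(Y_{K_m})\big).
\]
Choose a Galois extension $K'/K$, of finite degree $d$, over which the following are defined: a point of $Y$, the prime divisors in $\Delta$, and line bundles generating the N\'eron--Severi group ${\rm NS}$ of $Y_{\bar K}$. Let $J=\Pic^0_{Y/K}$. Take a prime $p\nmid d$ for which the conclusion of {\it Theorem \ref{MW}} holds over $\bar k$, and hence over $k$.

The groups $\Gamma_{pm}$ and $\Gamma_m$ have the same image in $\Gal(K'/K)$, so they have the same invariants in $\Delta$ and in ${\rm NS}$. It remains to see that the injection $\Pic(Y_{K_m})\to\Pic(Y_{K_{pm}})$ is onto.

Let $\cL\in\Pic(Y_{K_{pm}})$ and $d'=[K'K_m:K_m]$, a divisor of $d$. Choose a line bundle over $K'K_m$ with the same class in ${\rm NS}$ as $\cL$, and let $\cL'\in\Pic(Y_{K_m})$ be its norm. Then $d'\cL-\cL'\in J(K_{pm})=J(K_m)$, so $\Gamma_m$ fixes $d'\cL$. Let $\sigma$ generate $\Gal(\bar kK_{pm}/\bar kK_m)$. The point $\sigma\cL-\cL\in J(\bar kK_{pm})$ is fixed by $\sigma$, hence killed by $p$. It is also killed by $d'$, so it is zero. Thus $\Gamma_m$ fixes $\cL$. Since $Y$ has a point over $K'K_m$, the class $\cL$ descends to that field. Taking norms from $K_{pm}$ and from $K'K_m$, we find that $p\cL$ and $d'\cL$ lie in $\Pic(Y_{K_m})$. Hence so does $\cL$.

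Let $N$ be the product of the excluded primes. Part (a) follows by induction on the number of prime factors of $n$, and (b) follows from the case $m=1$.
\end{proof}

\subsection{Third Criterion}

\begin{theorem}\label{iff}
Let $k$ be algebraically closed of characteristic zero, $A$ a normal affine $k$-domain, and $F\in A$ a prime. The following are equivalent.
\begin{itemize}
\item[{\bf (a)}] $A$ is a UFD, and $F-\lambda$ is a prime or a unit for every $\lambda\in k$.
\item[{\bf (b)}] There is $N\geq 1$ such that $B_n$ is a UFD whenever $\gcd(n,N)=1$.
\item[{\bf (c)}] $B_p$ is a UFD for infinitely many primes $p$.
\end{itemize}
\end{theorem}

\begin{proof}
By {\it Theorem \ref{main}}, it suffices to show that (c) implies $\mathcal F$. Put $t=F$, and let $K^c$ be the algebraic closure of $K$ in $\Frac(A)$. Since $F$ is prime, $t$ has a simple zero at some place of $K^c$. If $K^c\ne K$, then $t$ has at least three distinct zeros and poles in all, so $K^c(t^{1/p})$ has positive genus for large $p$. A smooth projective model of $B_p$ then has nonzero Picard variety, so $\Cl(B_p)$ is not finitely generated. This contradicts (c). Hence the generic fiber is geometrically integral, and $Y,\Delta,d$ can be defined as above.

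Choose $p\nmid d$ such that $B_p$ is a UFD, and let $\sigma$ generate $\Gal(K_p/K)$. Let $\lambda\in k^*$, and let $h$ be a prime factor of $z-\lambda$ in $B_p$. The divisor of $h$ on $Y_{K_p}$ lies in $\Delta^{\Gamma_p}=\Delta^{\Gamma_1}$, so $h/\sigma h\in k(z)$. Since $\sigma h$ divides $\sigma z-\lambda$, it is comaximal with $z-\lambda$. Comparing orders at the prime factors of $z-\lambda$ shows that $h$ is associated to a power of $z-\lambda$. So $z-\lambda$ is a prime or a unit. Finally, $B_p/(z-\lambda)=A/(F-\lambda^p)$.
\end{proof}

\begin{remark}
A homogeneous prime of nonzero degree in an affine UFD over $k$ satisfies (c), by \cite{DFN}. So in this setting homogeneity is a special case of condition $\mathcal F$.
\end{remark}

\section{Abelian Varieties in Kummer Towers}\label{towers}

The notation of this section is independent of {\it Section \ref{criteria}}.

\subsection{Reduction to the Simple Case}

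\begin{proposition}\label{simple}
Let $k=\C$. Suppose that $J$ is semistable at $0$ and $\infty$, and is simple and nonconstant over every $K_n$. For all large primes $p$, the following holds: if $p\mid n$, $P\in J(K_n)$ and $\sigma\in\Gal(K_n/K_{n/p})$, then $\sigma P-P$ is torsion.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{MW}, assuming the proposition]
Fix an embedding in $\C$ of a finitely generated field $k_0\subset k$ such that $J$ is defined over $k_0(t)$. It extends to any finitely generated extension of $k_0$, so we may take $k=\C$.

Over some $K_M$, the variety $J$ is semistable at $0,\infty$ and admits an isogeny to a product in which each factor is either constant or as in the proposition. Since $K_{pm}\cap K_{Mm}=K_m$ for $p\nmid M$, we may assume $M=1$.

Each nonconstant factor has finite torsion over $\bigcup_nK_n$. Indeed, let $V$ be its integral homology local system on an open $U\subset\C^*$, and let $\Pi=\ker(\pi_1(U)\to\pi_1(\C^*))$. The cyclic quotient acts unipotently on $V^\Pi$, and $V^{\pi_1(U)}=0$. So $V^\Pi=0$, and $(V\otimes\Q/\Z)^\Pi$ is finite.

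Let $\Sigma\subset\bigcup_n J(K_n)$ be the set of points which map to zero in the constant factors and to torsion points in the others. It is finite. Points of a constant factor over the rational function field $K_n$ are constant. Hence, for large $p$, the orbit of $P\in J(K_{pm})$ under $\Gal(K_{pm}/K_m)$ lies in $P+\Sigma$. If also $p>|\Sigma|$, the orbit is a single point.
\end{proof}

From now on, $J$ is as in {\it Proposition \ref{simple}}.

\subsection{A Differential and its Residues}
Extend $J$ to an abelian scheme over $U=\C^*\setminus\{t_1,\dots,t_r\}$, $r\ge1$. Let $e\ge2$ be a multiple of $[K(J[3]):K]$. Let $\phi:C\to\PP^1$ be the Galois cover with function field $K(J[3],z_1,\dots,z_r)$, where $z_i^e=t/t_i-1$. Then $z_i$ is a local parameter at each point above $t_i$, and $J$ extends to a semiabelian scheme $G$ over $C$. Put $\omega_G=(\Lie G)^\vee$.

\begin{lemma}\label{form}
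There is an invariant differential $\alpha\ne0$ on $J/U$ such that, as sections of $\omega_G$, $\alpha$ is regular above $0$, $t\alpha$ is regular above $\infty$, and $z_i^{e-1}\alpha$ is regular above $t_i$.
\end{lemma}

\begin{proof}
Let $\cL$ be the bundle of Galois invariants in $\phi_*\Lie G$. The inclusion $\phi^*\cL\subset\Lie G$ is an equality wherever $J$ is semistable. Diagonalizing the inertia action shows that $\phi^*\cL$ contains $z_i^{e-1}\Lie G$ above $t_i$.

We have $\deg\omega_G\ge0$, with equality only if $G$ is an isotrivial abelian scheme (\cite{FC}, V.2.2). So if $\deg\cL\ge0$, then $G$ is abelian and $\phi^*\cL=\Lie G$. In that case each inertia group acts trivially on the Lie algebra of its fiber, hence on the fiber. All local monodromies of $J$ are then trivial, and $J$ is constant, a contradiction. Therefore $\deg\cL^\vee>0$, and by Riemann--Roch $\cL^\vee(-\infty)$ has a nonzero section $\alpha$.
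\end{proof}

Let $\cE$ be the dual of the subconnection of $H^1_{\rm dR}(J/U)$ generated by $\alpha$. It has regular singularities, and we regard $\vartheta$ as $\cE$-valued. Write $D$ for the covariant derivative along $t\,d/dt$, on $\cE$ or on $\cE^\vee$.

Near $t_i$, omitting the index $i$ when possible, put
\[
x=\log(t/t_i),\qquad y=x^{1/e}=z+\cdots,\qquad x^\nu=y^{e\nu}\quad(\nu\in\tfrac1e\Z).
\]
The monodromy in $y$ is unipotent. So $\cE\otimes\C((y))=H((y))$, where $H$ is the generalized kernel of $xD$. With $\cN=xD|_H$,
\begin{equation}\label{D}
D(vx^\nu)=(\nu+\cN)v\,x^{\nu-1}\qquad(v\in H).
\end{equation}
The lattice $H^\vee[[y]]$ is Deligne's canonical extension \cite{De1}. Regular sections of $\omega_G$ have periods of logarithmic growth, so {\it Lemma \ref{form}} gives
\[
\alpha=\sum_{\nu>0}\alpha_\nu x^{\nu-1},\qquad\alpha_\nu\in H^\vee.
\]

Let $u=t^{1/n}$ and $P\in J(K_n)$. Lift $P$ to $\tilde P$ over the preimage of $U$, and write
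\[
\eta=\tilde P^*\vartheta=\sum_{a=0}^{n-1}u^{-a}\eta_a\,\frac{dt}t,\qquad\eta_a\in\Gamma(U,\cE).
\]
Throughout, $s=a/n$. The terms with $p\mid a$ are fixed by $\sigma$, and $\nabla(u^{-a}h)=u^{-a}(D-s)h\,dt/t$. By {\it Lemma \ref{kernel}}, the proposition will follow from
\begin{equation}\label{goal}
\eta_a\in(D-s)\,\Gamma(U,\cE)\qquad\text{for all $0<a<n$ with $p\nmid a$.}
\end{equation}
Below, $a$ and $a'$ always denote integers in this range.

Consider the equation $(D+s)\Omega=\alpha$. At $\mathfrak q=0,\infty$ it has a unique formal Laurent solution $\Omega_{\mathfrak q}$, since $s\notin\Z$ and the monodromy is unipotent. At $\mathfrak q=t_i$ it has a unique solution $\Omega_{\mathfrak q}\in yH^\vee[[y]]$, which by uniqueness is a Laurent series in $t-t_i$. These series converge over $\C$, the singularities being regular.

\begin{lemma}\label{residue}
For $\mathfrak q\in\{0,\infty,t_1,\dots,t_r\}$, we have $\res_{\mathfrak q}\langle\eta_a,\Omega_{\mathfrak q}\rangle\,dt/t=0$.
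\end{lemma}

\begin{proof}
Work near a point above $\mathfrak q$ on the curve with function field $\C(C)(u)$. There the pullback of $G$ is the identity component of the N\'eron model (\cite{BLR}, 7.4). After replacing $\tilde P$ by a multiple, we may write $P=\exp\lambda$, with $\lambda$ a holomorphic section of $\Lie G$. On the punctured disc, $\lambda$ has a unique lift $\ell$ to $\Lie J^\natural$ such that $\exp\ell=\tilde P$. Then
\[
d\langle\ell,u^a\Omega_{\mathfrak q}\rangle=\langle\eta,u^a\Omega_{\mathfrak q}\rangle+\langle\lambda,\alpha\rangle u^a\,dt/t .
\]
The last term is holomorphic, by {\it Lemma \ref{form}} and $0<a<n$. So $\langle\eta,u^a\Omega_{\mathfrak q}\rangle$ has no residue at any point above $\mathfrak q$. Now take the trace to the $t$-line.
\end{proof}

\subsection{Choice of the Prime}
Let $I=\{0,\frac1e,\dots,\frac{e-1}e\}$, and put $\alpha_0=0$. Given a ring $R\subset\C$ and an integer $\kappa\ge1$, call $\sum_{j\ge0}c_jy^j$ {\bf moderate} if $(j!)^\kappa c_j\in R$ for all $j$. Moderate series form a $y$-adically closed ring. We choose $\kappa$ and a finitely generated $R$ with the following properties.
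\begin{itemize}
\item[(R1)] $R$ contains $1/e$, the $e$-th roots of unity, $t_i^{\pm1}$ and $(t_i-t_j)^{-1}$ for $i\ne j$. The data $J,\cE,\alpha,\vartheta$ are defined over $R$. So is $G$ over an affine neighborhood $C_i$ of a point $c_i$ above $t_i$, where $z_i$ is an \'etale coordinate on $C_i$ with zero scheme $c_i$, and $C_i\setminus c_i$ lies over $U$.
\item[(R2)] $\cE$ has a basis in which $D=t\,d/dt+M$, the entries of $M$ being polynomials over $R$ in the $(t-t_i)^{-1}$, of degree at most $\kappa$.
\item[(R3)] Each $H$ has a basis in which $\cN$ has entries in $R$. The series $(z/y)^{\pm1}$ and the coordinates of $y^{e-1}\alpha$ are moderate. So, up to a power of $y$, are the transition matrices to and from the basis in (R2).
\item[(R4)] There is $l_0$ such that, for each $i$ and each $\mu\in I$, the span of the $\alpha_{\mu+l}$ ($l\ge0$) has a basis among those with $l\le l_0$. The coordinate matrix of this basis has entries in $R$ and a maximal minor in $R^*$.
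\end{itemize}
Properties (R1) and (R4) hold after enlarging $R$. For (R2), trivialize a logarithmic extension of $\cE$ on the affine curve $\PP^1\setminus\{t_1,\dots,t_r\}$.

For (R3), note that $z/y=((\exp x-1)/x)^{1/e}$ is moderate with $\kappa=1$. Choose an algebraic basis of the canonical extension near $c_i$. After enlarging $R$, the operator $exD$ in this basis is $y\,d/dy+\sum M_jy^j$, with $j!M_j$ defined over $R$ and $M_0$ nilpotent. The change of basis $\sum S_jy^j$ to $H$ is given by $S_0=1$ and
\[
(j+{\rm ad}\,M_0)S_j=-\textstyle\sum_{l\ge1}M_lS_{j-l}.
\]
For large $\kappa$, every $j^{\kappa-1}(j+{\rm ad}\,M_0)^{-1}$ is defined over $R$. By induction, so is $(j!)^\kappa S_j$.

From now on $p$ is {\bf large}, meaning that it exceeds a bound depending only on these choices, and not on $n$ or $P$. Let $W=W(\Fp)$ and $L_0=W[1/p]$. We may embed $R$ in $W$: a localization of $R$ is \'etale over a polynomial ring over $\Z$, and an $\Fp$-point lifts to a $W$-point at which the variables are algebraically independent.

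The group $J(K_n)$ is countable by the Lang--N\'eron theorem. So $P$, and a suitable $\tilde P$, are defined over a finite extension of $\Frac(R)$. Embed this extension in a finite Galois extension $L/L_0$ which contains the $n$-th roots of unity and elements $u_i,\pi,y_0$ with
\[
u_i^n=t_i,\qquad\pi^{p-1}=-p,\qquad y_0^e=n\pi.
\]
We now regard $H$ as an $L_0$-space. {\it Lemma \ref{residue}} is an algebraic identity, so it holds over $L$. It suffices to prove the linear statement \eqref{goal} over $L$.

Put $\rho=p^{-1/(2\kappa)}$, and let $\mathbb X$ be the complement in $\PP^1_L$ of the disjoint discs $|t-t_i|<\rho$. Consider sections of $\cE$ or $\cE^\vee$ on $\mathbb X$ with poles of bounded order at $0,\infty$ and no other poles. They form a Banach space under the maximum of the norms on the circles $|t-t_i|=\rho$. By (R2), $\|D\|\le p^{1/2}<|s|$. Hence
\begin{equation}\label{invert}
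D\pm s\ \text{ is bijective on these spaces.}
\end{equation}
Since $p$ is large, moderate series converge for $|x|\le\rho$, and $x$ is an isometric coordinate on $|t-t_i|\le\rho$. By \eqref{D}, $D\pm s$ is also bijective on sections over the circle $|x|=\rho$ of the $y$-line.

\subsection{Local Normal Forms}
Fix $i$. For $\rho'>|n|$, let $\cO_{\rho'}$ be the ring of series in $L((y))$ which converge for $0<|x|\le\rho'$. Every $g\in H\otimes\cO_{\rho'}$ can be written as
\begin{equation}\label{normal}
g=(D-s)h+\sum_{\mu\in I}v_\mu x^{-\mu-1},\qquad h\in H\otimes\cO_{\rho'},\quad v_\mu\in H\otimes L.
\end{equation}
Indeed, modulo the image of $D-s$,
\begin{equation}\label{lower}
vx^\nu\equiv s^{-1}(\nu+\cN)v\,x^{\nu-1}.
\end{equation}
Use this rule backwards on the finitely many exponents $\le-2$, and forwards on the exponents $>-1$. The process converges, because a forward step multiplies the norm at radius $\rho'$ by at most $|n|/\rho'<1$.

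Let $q\in W[Y]$ be monic and divisible by $Y$. Let $\cA$ be the weak completion of
\[
W[w,Y,1/q]/(Y^e-w+w^p),
\]
and put $\cA_L=\cA\otimes_W\cO_L$, where $\cO_L$ is the valuation ring of $L$. Set $X=Y^e$ and $y=y_0Y$, so that $x=n\pi X$. Then $\cO_{\rho'}\subset\cA_L[1/p]$, and Dwork's series satisfies
\[
E^n=\exp x,\qquad dE/E=dx/n .
\]
Let $\mathbf H$ be the first de Rham cohomology of $H\otimes\cA[1/p]$ with the connection $\nabla=d+\cN\,dX/X$. It is an $L_0$-space, and the cohomology over $\cA_L[1/p]$ is $\mathbf H\otimes L$. Note that $\nabla(E^{-a}h)=E^{-a}(D-s)h\,dx$.

\begin{lemma}\label{independent}
If $E^{-a}\sum_{\mu\in I}v_\mu x^{-\mu-1}dx$ has class zero in $\mathbf H\otimes L$, then every $v_\mu$ is zero. In particular, the $v_\mu$ in \eqref{normal} are unique.
\end{lemma}

\begin{proof}
By hypothesis, $(D-s)g=\sum v_\mu x^{-\mu-1}$ for some $g\in H\otimes\cA_L[1/p]$. The ring $\cA$ is finite \'etale of degree $p$ over the weak completion of $W[Y,1/q]$. Taking the normalized trace, we may assume that $g$ is an overconvergent function of $Y$.

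On a residue disc $|Y-Y_1|<1$ with $|Y_1|=1$, the homogeneous equation has the analytic fundamental matrix $\exp(a\pi(X-X_1))(X/X_1)^{-\cN}$, where $X_1=Y_1^e$. By variation of constants, $g$ extends over this disc. So $g=\sum_\nu g_\nu X^\nu$ converges on an open annulus containing $|Y|=1$, and $g_\nu\to0$ geometrically as $\nu\to\pm\infty$.

For $\nu\notin(-1,0]$ the equation gives $(\nu+\cN)g_\nu=a\pi g_{\nu-1}$. Hence, for every $l\geq 1$,
\[
g_\nu=\prod_{j=1}^{l}\frac{\nu+j+\cN}{a\pi}\;g_{\nu+l}\quad(\nu>-1),\qquad
g_\nu=\prod_{j=0}^{l-1}\frac{a\pi}{\nu-j+\cN}\;g_{\nu-l}\quad(\nu\le-1).
\]
In either case the product of the $l$ scalars $\nu\pm j$ has valuation $l/(p-1)+O(\log l)$, since $p\nmid e$. As $\cN$ is nilpotent, both matrix products have norm $l^{O(1)}$. Letting $l\to\infty$ gives $g=0$.
\end{proof}

Apply \eqref{normal} with $\rho'=\rho$ to define $h_i$ and $v_{i,\mu}(a)$:
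\begin{equation}\label{eta}
u_i^{-a}\eta_a=(D-s)h_i+\sum_{\mu\in I}v_{i,\mu}(a)\,x^{-\mu-1}.
\end{equation}

\subsection{The Galois Action}
For $\zeta^n=1$, let $\eta^\zeta$ be the pullback of $\eta$ under $u=\zeta u_iE$. This substitution is compatible with $t=t_i\exp x$.

\begin{lemma}\label{rational}
If $q$ is sufficiently divisible, then the class $[\eta^\zeta]\in\mathbf H\otimes L$ lies in $\mathbf H$ and is killed by $\cN$.
\end{lemma}

\begin{proof}
The element $z=z(y)$ is $y_0$ times a unit of $\cA_L$. The map $W[[z]]\to\cA_L$ therefore defines a morphism $\Spec\cA_L\to C_i$, and $P$ gives a point of $G(\cA_L[1/p])$. A uniformizer of $L$ is prime in $\cA_L$, and the localization at this prime is a DVR. Over it, $G$ is the identity component of the N\'eron model, so a multiple of $P$ is integral. We may replace $\tilde P$ by this multiple. After enlarging $q$, the point is then given by a homomorphism $\psi:\Lambda\to\cA_L$, where $\Spec\Lambda$ is an affine open subset of $G$ over $(C_i)_W$.

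The ring $\Lambda$ is smooth over $W[z]$, so it has a $W$-derivation $\partial$ with $\partial z=1$. Put $\Lambda_0=\Lambda/z\Lambda$, and define ring homomorphisms $\Phi:\Lambda\to\Lambda_0[1/p][[y]]$ and $\psi_0:\Lambda_0\to\cA_L$ by
\[
\Phi(g)=\sum_j(\partial^jg\bmod z)\frac{z(y)^j}{j!},\qquad
\psi_0(g\bmod z)=\sum_j\psi(\partial^jg)\frac{(-z)^j}{j!}.
\]
In fixed generators of $\Lambda$, $\partial^jg$ is a polynomial over $W$ of degree $O(j)$. So the coefficient of $y^j$ in $\Phi(g)$ is $(j!)^{-\kappa-1}$ times such a polynomial. Since $p$ is large, $y_0^j/(j!)^{\kappa+1}$ is integral and tends to zero geometrically. By \S\ref{weak}, $\psi_0$ is well defined, and $\Phi(g)$ may be evaluated in $\cA_L$ by applying $\psi_0$ to its coefficients and putting $y=y_0Y$. By the binomial theorem, the result is $\psi(g)$.

Pull $\vartheta$ back by a section of $J^\natural\to J$ over $\Lambda[1/pz]$, and then by $\Phi$. We obtain
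\[
\sum_\nu x^\nu\Big(\beta_\nu+f_\nu\frac{dx}x\Big),
\]
where $\beta_\nu$ and $f_\nu$ are $H$-valued $1$-forms and functions on $\Spec\Lambda_0[1/p]$. By (R3), the coefficients obey the same bounds up to a fixed power of $py$. The series may thus be evaluated as above, and its value has class $[\eta^\zeta]$ by \S\ref{logder}.

Since $\vartheta$ is closed, $d\beta_\nu=0$ and $df_\nu=(\nu+\cN)\beta_\nu$. The terms with $\nu\ne0$ therefore add up to $\nabla\sum_{\nu\ne0}(\nu+\cN)^{-1}f_\nu x^\nu$. This primitive also converges on evaluation, because $(\nu+\cN)^{-1}$ has polynomial growth.

For the remaining term, choose $\cN'\in{\rm End}(H)$ with $\cN\cN'\cN=\cN$, and subtract $\nabla(\cN'f_0)$. What is left is $\beta+f\,dX/X$, where
\[
\beta=(1-\cN'\cN)\beta_0,\qquad f=(1-\cN\cN')f_0 .
\]
Here $\beta$ is closed with values in $\ker\cN$. Also $df=0$, so $f\in H$, the fiber of $G$ at $c_i$ being geometrically connected. Thus $[\eta^\zeta]=[\psi_0^*\beta+f\,dX/X]$. This class is killed by $\cN$, since $\cN f\,dX/X=\nabla f$.

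Finally, $L$ and $L_0$ have the same residue field. By {\it Theorem \ref{lift}}, the reduction of $\psi_0$ lifts to some $\psi_1:\Lambda_0\to\cA$. The same theorem, applied over $\cO_L$, gives $[\psi_0^*\beta]=[\psi_1^*\beta]\in\mathbf H$.
\end{proof}

Let $m$ be the largest divisor of $n$ prime to $p$.

\begin{lemma}\label{conjugate}
We have $\cN v_{i,\mu}(a)=0$. If $a'\equiv a\pmod m$, then there are $\tau\in\Gal(L/L_0)$ and $\xi\in W$ with $\xi^e=a/a'$ such that
\[
v_{i,\mu}(a')=\xi^{e\mu}\,\tau\big(v_{i,\mu}(a)\big)\qquad\text{for all $i$ and $\mu$.}
\]
\end{lemma}

\begin{proof}
Fix $i$, and choose $q$ to suit every $\zeta$. By \eqref{eta},
\[
c(a):=\frac1n\sum_{\zeta^n=1}\zeta^a[\eta^\zeta]=\Big[E^{-a}\sum_\mu v_{i,\mu}(a)x^{-\mu}\frac{dX}X\Big].
\]
The first assertion follows from {\it Lemmas \ref{independent}} and {\it \ref{rational}}.

Choose $b\equiv1\pmod m$ with $ab\equiv a'\pmod n$. The $p$-power cyclotomic extensions of $L_0$ are totally ramified of full degree, so some $\tau$ raises every $\zeta$ to the power $b$. By {\it Lemma \ref{rational}}, $\tau c(a)=c(a')$.

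We have $\tau\pi=\hat b\pi$, where $\hat b$ is the Teichm\"uller representative of $b$. Put $\theta=\tau(y_0)/y_0$, so that $\theta^e=\hat b$, and put $\epsilon=a\hat b/a'\in1+p\Z_p$. With $s'=a'/n$,
\[
\tau(x^{-\mu})=\theta^{-e\mu}x^{-\mu},\qquad\tau(E)^{-a}=E^{-a'}\exp\big((1-\epsilon)s'x\big).
\]
The last factor lies in $\cO_{\rho'}$ for $|n|<\rho'<|n\pi/p|$. For $v\in\ker\cN$, rule \eqref{lower} with $s'$ in place of $s$ gives
\[
\exp\big((1-\epsilon)s'x\big)vx^{-\mu-1}\equiv\sum_{l\geq 0}\binom{\mu}{l}(\epsilon-1)^l\,vx^{-\mu-1}=\epsilon^\mu vx^{-\mu-1}.
\]
Now {\it Lemma \ref{independent}} yields the formula with $\xi=\epsilon^{1/e}/\theta$. Neither $\tau$ nor $\xi$ depends on $i$.
\end{proof}

\subsection{Vanishing of the Local Terms}
For $\nu=\mu+l>0$, with $\mu\in I$ and $l\ge0$ an integer, define
\[
T_{i,\nu}(a)=(-s)^{-l}\,\frac{\Gamma(\nu)}{\Gamma(\mu+1)}\,\big\langle v_{i,\mu}(a),\alpha_{i,\nu}\big\rangle .
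\]
The Gamma quotient is a rational number. It is $p$-integral, and is a $p$-adic unit if $l\le l_0$.

\begin{lemma}\label{relation}
Put $\delta=e(2l_0+2)$.
\begin{itemize}
\item[{\bf (a)}] $\sum_iu_i^a\sum_\nu T_{i,\nu}(a)=0$.
\item[{\bf (b)}] If the $T_{i,\nu}(a)$ are not all zero, their largest absolute value is attained, and only for $e\nu\le\delta$.
\item[{\bf (c)}] If they are all zero, then \eqref{goal} holds for $a$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\Omega=(D+s)^{-1}\alpha$ on $\mathbb X$, using \eqref{invert}. Its expansions at $0$ and $\infty$ are $\Omega_0$ and $\Omega_\infty$. By {\it Lemma \ref{residue}} and the residue theorem on $\mathbb X$, the residues of $\langle\eta_a,\Omega\rangle\,dt/t$ along the circles $|t-t_i|=\rho$ have sum zero.

Let $\res$ denote the coefficient of $dx/x$. Let $\Omega'$ be either $\Omega$ on the $i$-th circle or the formal series $\Omega_{t_i}$. Integration by parts in \eqref{eta} gives
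\[
u_i^{-a}\res\langle\eta_a,\Omega'\rangle dx=-\res\langle h_i,\alpha\rangle dx+\sum_\mu\big(\text{coefficient of $x^\mu$ in }\langle v_{i,\mu}(a),\Omega'\rangle\big).
\]
For $\Omega'=\Omega_{t_i}$ the left side is zero, by {\it Lemma \ref{residue}}.

Since $v=v_{i,\mu}(a)$ is horizontal, $(d/dx+s)\langle v,\Omega'\rangle=\langle v,\alpha\rangle$. For $\Omega'=\Omega_{t_i}$, the coefficient of $x^\mu$ is therefore $T_{i,\mu}(a)$ if $\mu>0$, and zero if $\mu=0$. For $\Omega'=\Omega$ we have
\[
\langle v,\Omega\rangle=-\sum_{l\ge1}(-s)^{-l}(d/dx)^{l-1}\langle v,\alpha\rangle ,
\]
and the coefficient is $-\sum_{l\ge1}T_{i,\mu+l}(a)$. Subtracting the two identities shows that the residue along the $i$-th circle is $-u_i^a\sum_\nu T_{i,\nu}(a)$.

(b) By (R3), the coordinates of $\alpha_{\mu+l}$ have absolute value at most $p^{(l+1)/2}$, as $p$ is large. By (R4), the same bound holds for coefficients expressing $\alpha_{\mu+l}$ in terms of the $\alpha_{\mu+j}$ with $j\le l_0$. Since $|s|\ge p$, for $l>l_0$ we get
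\[
|T_{i,\mu+l}(a)|\le p^{\,l_0-l+(l+1)/2}\max_{j\le l_0}|T_{i,\mu+j}(a)|.
\]
The exponent is negative for $l>2l_0+1$.

(c) By uniqueness in \eqref{normal}, each $v_{i,\mu}(a)x^{-\mu-1}$ is invariant under the Galois group of $L((y))/L((x))$. So is $\alpha$. Hence $\langle v_{i,\mu}(a),\alpha_\nu\rangle=0$ unless $\nu-\mu\in\Z$, and the hypothesis gives $\langle v_{i,\mu}(a),\alpha\rangle=0$. Since $v_{i,\mu}(a)$ is horizontal and the derivatives of $\alpha$ span $\cE^\vee$, we conclude that $v_{i,\mu}(a)=0$.

Let $h=(D-s)^{-1}\eta_a$ on $\mathbb X$. By \eqref{eta} and the injectivity of $D-s$, we have $h=u_i^ah_i$ on the circle $|x|=\rho$. So $h$ extends over the $i$-th disc with at most a pole at $t_i$. Being meromorphic on $\PP^1$, it is rational, and it is regular on $U$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{simple}]
Fix $a$. By {\it Lemma \ref{relation}(c)}, it suffices to show that every $T_{i,\nu}(a)$ vanishes. Suppose not, and let $T$ be one of largest absolute value. By {\it Lemma \ref{relation}(b)}, the expressions
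\[
Q_i(Z)=\sum_\nu\overline{T_{i,\nu}(a)/T}\;Z^{\delta-e\nu}
\]
are polynomials over $\Fp$ of degree at most $\delta$, not all zero.

Let $a'\equiv a\pmod m$. Since the $\alpha_{i,\nu}$ are defined over $L_0$, {\it Lemma \ref{conjugate}} gives
\[
T_{i,\nu}(a')=\xi^{e\nu}\,\tau\big(T_{i,\nu}(a)\big).
\]
Divide the relation of {\it Lemma \ref{relation}(a)} for $a'$ by $\tau(T)$, and reduce. As $\tau$ acts trivially on the residue field,
\[
\sum_i\bar u_i^{\,a'}Q_i(1/\bar\xi)=0,\qquad\text{where }(1/\bar\xi)^e=a'/a .
\]

Let $a_0$ be the least nonnegative residue of $a$ modulo $m$. We may take $a'=a_0+jm$ for all but one $j\in\{0,\dots,p-1\}$, hence for at least $(p-1)/2$ consecutive $j$. The elements $\gamma_i=\bar u_i^{\,m}$ are distinct, because $\gamma_i^{n/m}=\bar t_i$. Since $p$ is large, $(p-1)/2\ge r^e(\delta+1)$. {\it Lemma \ref{vandermonde}}, applied to the polynomials $\bar u_i^{\,a_0}Q_i$, shows that every $Q_i$ is zero. This contradiction completes the proof.
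\end{proof}

\section{Application: Factorial Hypersurfaces}\label{application}

Samuel's hypersurfaces remain factorial after the addition of arbitrary terms of lower degree, once finitely many more primes are excluded from the exponent.

\begin{corollary}\label{hypersurface}
Let $k$ be a field of characteristic zero, and grade $k[X_1,\dots,X_l]$ by positive weights. Suppose that the leading form of $F$ is irreducible over $\bar k$. Then there is $N\ge1$ such that $k[X_1,\dots,X_l,Z]/(Z^n-F)$ is a UFD whenever $\gcd(n,N)=1$.
\end{corollary}

\begin{proof}
A factorization of $F-\lambda$ over $\bar k$ would give one of the leading form. So $F$ satisfies $\mathcal F$, and {\it Theorem \ref{main}} applies.
\end{proof}

For instance, this covers $Z^n=f(X)+g(Y)$ for any nonconstant $f,g$ of relatively prime degrees.

\section{Two Counterexamples}\label{counter}

In both examples $k$ is algebraically closed, $A=k[X,Y]$, and the leading form of $F$ for the weights $2,3$ is $X^3-Y^2$. The generic fiber is an elliptic curve with its origin removed, so $\Cl(B_n)$ is the Mordell--Weil group of that curve over $k(z)$.

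\begin{example}
The integer $N$ of {\it Corollary \ref{hypersurface}} cannot in general be taken to be $\deg F$. Let $k=\C$ and $F=X^3-Y^2+1$, of degree $6$. The curve $Y^2=X^3+1-z^5$ defines a rational elliptic surface with no reducible fibers. By the Shioda--Tate formula, $\Cl(B_5)$ has rank $8$.
\end{example}

\begin{example}
{\it Theorems \ref{main}} and {\it \ref{MW}} fail in every characteristic $\ell>0$. Let $F=X^3-Y^2-XY$. Ulmer's rank formula \cite{Ul} shows that $Y^2+XY=X^3-z^p$ has rank $p-1$ over $\overline{\mathbb F}_\ell(z)$ whenever $p>3$ is a prime dividing some $\ell^f+1$. There are infinitely many such primes, and for each of them $B_p$ is not a UFD.
\end{example}

\end{document}
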